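\documentclass[11pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm, natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OFF}{\mathrm{OFF}}
\newcommand{\BAT}{\mathrm{BAT}}

\begin{document}

\title{A Short Analysis of Batching for Online Matching with Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $n$ vertices of an edge-weighted graph arrive in random order, and each can wait $d$ periods for a match. Ashlagi, Burq, Dutta, Jaillet, Saberi and Sholley proved that matching optimally within consecutive groups of $d+1$ arrivals is $0.279$-competitive for large $n$. Their proof uses three reductions and a family of linear programs solved by computer.

We give a one-page proof by hand, which also raises the constant to $1/3$. It slides a single window with a gap in it along the arrival sequence. For every $n$ and $d$, with no error term, it gives the ratio $7/24>0.279$.
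\end{abstract}

\section{Introduction}

A ride-sharing platform can hold a request only briefly before it must pair the passenger with someone or send her off alone. A natural policy is \emph{batching}: collect requests until the oldest can wait no longer, pair them as well as possible, and start again. This gives up every pair that falls in two different batches, and one would like to know how much value is lost.

\citet{ABDJSS18} formalized the question as online matching with deadlines and proved two theorems. For adversarial arrivals, their Postponed Greedy algorithm is $1/4$-competitive. For random arrivals, batching is $0.279$-competitive up to an error that vanishes as $n$ grows. The first theorem already has a short proof. The second has a long, computer-aided one, and it is the theorem whose proof we simplify.

\subsection*{Contributions}

We show that in {\bf random order}, batching earns at least a $\frac13(1-d/n)$ fraction of the offline optimum (Theorem~\ref{th:main}). The algorithm, the benchmark and the class of graphs are those of \citet[Theorem 4.1]{ABDJSS18}, and the error term that their proof yields is also of order $d/n$. In Section~\ref{sec:ext} we remove the error term while staying above $0.279$.

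The earlier proof first reduces the problem to covering the $d$-th power of a cycle by partitions into batches. It then uses periodic covers to reduce $n$, and contractions to reduce $d$, each with a separate argument for remainders. The cases that remain are settled by solving linear programs numerically.

We keep the idea of covering but use individual sets in place of partitions. Any fixed set of $d+1$ arrival times, consecutive or not, holds a uniformly random set of vertices, so its best matching is worth as much as a batch in expectation. It is therefore enough to find one such set in which each of the distances $1,\dots,d$ occurs often, and to translate it. An interval is a poor choice, because it contains the distance $d$ only once. The set $\{0,1,3\}$, however, contains each of the distances $1,2,3$. Thickening each of its points to length about $(d+1)/3$ gives a window that works for every $d$. No reduction of $n$ or $d$ and no computation is needed.

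So that both theorems can be read in one place, Section~\ref{sec:adv} also proves the bound for {\bf adversarial order}. That section only condenses the original argument, and nothing later depends on it.

\subsection*{Related literature}

The closest work is \citet{ABDJSS18}. Its journal version \citep{ABDJSS23} also analyzes batching, and we know of no later simplification or improvement of the $0.279$ bound. We take from these authors the principle that a fractional cover of the admissible pairs, together with the symmetry of a random order, bounds the offline optimum. They also average over shifts of ordinary intervals in their treatment of look-ahead; without look-ahead this gives the ratio $1/(d+1)$. \citet{PSST20} use randomly shifted batches for hypergraph matching.

The set $\{0,1,3\}$ is a classical difference basis; see \citet{Leech56}. Sets and functions in which every short distance occurs often are studied by \citet{BS20} and \citet{Kravitz20}, and the latter also thickens the points of a difference basis into intervals. Our proofs use no result from these papers.

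\section{Model}

Let $G$ be the complete graph on $n$ vertices, with a weight $v_e=v_{ij}\ge0$ on each edge $e=\{i,j\}$. Absent edges are modeled by weight zero. One vertex arrives in each of the periods $1,\dots,n$, and $\sigma(i)$ is the arrival time of $i$. A weight is revealed once both endpoints have arrived.

Fix an integer deadline $d\ge1$. Vertex $i$ becomes {\bf critical} at the end of period $\sigma(i)+d$, which is its last chance to be matched. Thus only the edges with $|\sigma(i)-\sigma(j)|\le d$ can be used. They form the graph $G_{d,\sigma}$.

In adversarial order we may take $\sigma(i)=i$. In random order, $G$ is fixed first and $\sigma$ is a uniformly random permutation. Let $\OFF$ be the expected maximum weight of a matching in $G_{d,\sigma}$. An algorithm is {\bf $\rho$-competitive} if its expected weight is at least $\rho\cdot\OFF$ on every $G$.

\section{Adversarial arrival order}
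\label{sec:adv}

Postponed Greedy builds on the greedy rule of \citet{LLN06} and \citet{FKMMP09}. Each vertex $i$ has a price $p_i$, initially $0$, and a pointer, initially empty.
\begin{itemize}
\item When $j$ arrives, let $q_j$ be the maximum of $0$ and the values $v_{ij}-p_i$ over vertices $i$ with $j-d\le i<j$. If $q_j>0$, one maximizer $i$ redirects its pointer to $j$ and raises $p_i$ to $v_{ij}$.
\item When $i$ becomes critical, a fair coin labels it \emph{seller} or \emph{buyer}, unless it already has a label. If $i$ points to $j$, then $j$ receives the opposite label, and the two are matched if $i$ is the seller.
\end{itemize}

\begin{theorem}[\citealp{ABDJSS18}]
Postponed Greedy is $1/4$-competitive in adversarial order.
\end{theorem}

\begin{proof}
Prices and pointers do not depend on the coins. Let $p_i$ now denote the final price, and put $P=\sum_i p_i=\sum_j q_j$. Pointers go forward in time, and at most one enters and one leaves each vertex. So the final pointers form disjoint paths of total weight $P$. Labels alternate along each path, starting from a fair coin, so the output is a matching of expected weight $P/2$. Prices only rise, so $v_{ij}\le p_i+q_j$ whenever $i<j\le i+d$. Summing over an optimal matching gives $\OFF\le2P$.
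\end{proof}

\section{Random arrival order}

\subsection{The batching algorithm}

Put $k=d+1$. Batching divides the arrivals into consecutive batches of $k$ vertices, the last of which may be smaller. When the first vertex of a batch becomes critical, it takes a maximum-weight matching of that batch. Let $\BAT$ be the expected total weight collected.

\begin{theorem}
\label{th:main}
In random order, for every $n$, $d$ and $G$,
\[
\BAT\ \ge\ \frac13\Big(1-\frac dn\Big)\OFF .
\]
\end{theorem}

If $n\le k$ there is one batch and $\BAT=\OFF$, so assume $n>k$. We first express $\BAT$ through random sets of vertices, then construct the window, and finally slide it along the arrivals.

\subsubsection*{The value of a random set}

For a set $S$ of vertices, let $m(S)$ be the maximum weight of a matching of $G$ inside $S$, \emph{ignoring deadlines}. Let $\mu_s$ be the average of $m(S)$ over all sets of size $s$. Since $m$ is monotone under inclusion, $\mu_s$ is nondecreasing in $s$.

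The vertices that arrive at any $s$ fixed times form a uniformly random set of size $s$. All pairs within a batch respect the deadline, so each full batch earns $\mu_k$ in expectation. Hence
\begin{equation}
\label{eq:bat}
\BAT\ \ge\ \lfloor n/k\rfloor\,\mu_k\ \ge\ \frac{n-d}{k}\,\mu_k .
\end{equation}

\subsubsection*{A window with a gap}

Set
\[
g=\lfloor k/3\rfloor,\qquad h=\frac{k+g}{2},\qquad c=h-g=k-h .
\]
From $k-2\le 3g\le k$ we get $h+g\ge d$ and $c\ge k/3$. The window is the set of real numbers
\[
T=[0,h)\ \cup\ [h+g,\,2h),
\]
that is, the interval $[0,2h)$ with a gap of length $g$ removed. When $3$ divides $k$, it is $[0,2c)\cup[3c,4c)$, the thickened copy of $\{0,1,3\}$.

\begin{lemma}
\label{lem:window}
The translates $T+t$, for real $t$, have the following properties.
\begin{itemize}
\item[(i)] Each contains exactly $k$ integers.
\item[(ii)] If $a<b\le a+d$, then the set of $t\in(a-h,a]$ for which $T+t$ contains both $a$ and $b$ has total length at least $c$.
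\end{itemize}
\end{lemma}

\begin{proof}
(i) A half-open interval of integer length $\ell$ contains exactly $\ell$ integers. Both $2h$ and $g$ are integers, so $T+t$ contains $2h-g=k$ of them.

(ii) Put $x=b-a$. As $t$ runs over $(a-h,a]$, the point $a-t$ stays in $[0,h)\subseteq T$, while $b-t$ runs over $I=[x,x+h)$. So we must show that $I\cap T$ has length at least $c=h-g$. If $x\le h$, then $I$ lies in $[0,2h)$ and loses at most the gap, which leaves length at least $h-g$. If $x>h$, then, since $x\le d\le h+g$, the interval $I$ contains $[h+g,2h)$, whose length is $h-g$.
\end{proof}

\subsubsection*{Final step: sliding the window}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $W_t=\{i:\sigma(i)\in T+t\}$, and let $L$ be the set of the last $k$ vertices to arrive. We let $t$ range over $J=(1-h,\,n-k]$, an interval of length $n-1-c$.

Fix $\sigma$, and consider an edge $e$ of $G_{d,\sigma}$ whose endpoints arrive at times $a<b$. If $a>n-k$, then $e\subseteq L$. Otherwise $(a-h,a]\subseteq J$ and Lemma~\ref{lem:window}(ii) applies. In both cases,
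\[
1\ \le\ \mathbf 1[e\subseteq L]+\frac1c\int_J\mathbf 1[e\subseteq W_t]\,\mathrm dt .
\]
Multiply by $v_e$ and sum over a maximum-weight matching $M$ of $G_{d,\sigma}$. The edges of $M$ inside any set $S$ form a matching of weight at most $m(S)$, so
\[
\sum_{e\in M}v_e\ \le\ m(L)+\frac1c\int_J m(W_t)\,\mathrm dt .
\]
Now average over $\sigma$. The mean of $m(L)$ is $\mu_k$. By Lemma~\ref{lem:window}(i), each $W_t$ consists of the vertices that arrive at a fixed set of at most $k$ times, so the mean of $m(W_t)$ is at most $\mu_k$. Therefore
\begin{equation}
\label{eq:off}
\OFF\ \le\ \Big(1+\frac{n-1-c}{c}\Big)\mu_k\ =\ \frac{n-1}{c}\,\mu_k\ \le\ \frac{3(n-1)}{k}\,\mu_k .
\end{equation}
Together with \eqref{eq:bat}, this proves the theorem.
\end{proof}

\section{Extensions}
\label{sec:ext}

\subsection{Short horizons}

Theorem~\ref{th:main} already implies the original statement. Its error term comes from ignoring the last, incomplete batch. Counting that batch gives a ratio above $0.279$ even when $d$ is comparable to $n$.

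\begin{corollary}
In random order, batching is $7/24$-competitive for every $n$ and $d$.
\end{corollary}

\begin{proof}
Again assume $n>k$. Write $n=qk+r$ with $0\le r<k$, so that $\BAT=q\mu_k+\mu_r$. We use the standard sampling bound
\[
\mu_s\ \ge\ \frac{s(s-1)}{u(u-1)}\,\mu_u\qquad(0\le s\le u\le n,\ u\ge2).
\]
It holds because a random $s$-subset of a $u$-set keeps each edge of that set's best matching with probability $s(s-1)/(u(u-1))$.

Suppose $q\ge2$. Then $n-1\ge2d$, so
\[
\frac{r(k-r)}{d}\ \le\ \frac{(d+1)^2}{4d}\ \le\ 1+\frac d4\ \le\ 1+\frac{n-1}{8}.
\]
The sampling bound with $u=k$ and inequality \eqref{eq:off} now give
\[
\BAT\ \ge\ \Big(q+\frac{r(r-1)}{kd}\Big)\mu_k
\ =\ \Big(n-\frac{r(k-r)}{d}\Big)\frac{\mu_k}{k}
\ \ge\ \frac78\,(n-1)\,\frac{\mu_k}{k}\ \ge\ \frac7{24}\,\OFF .
\]

Suppose $q=1$. Then $n\ge3$ and $4kr=n^2-(k-r)^2\le n^2-1$. The sampling bound with $u=n$ and the inequality $\OFF\le\mu_n$ give
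\[
\BAT\ =\ \mu_k+\mu_r\ \ge\ \Big(1-\frac{2kr}{n(n-1)}\Big)\mu_n\ \ge\ \frac{n-1}{2n}\,\mu_n\ \ge\ \frac13\,\OFF .\qedhere
\]
\end{proof}

\section{Conclusion}

One explicit window shows that batching is asymptotically $1/3$-competitive in random order, for every deadline. No analysis can give more than $1/2$: when $G$ has a single edge of positive weight, $\BAT/\OFF$ tends to $1/2$ as $n$ grows with $d$ fixed. We leave open where the true ratio lies between $1/3$ and $1/2$.

\end{document}
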